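\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Transcendence of anticyclotomic $p$-adic $L$-functions]
{Transcendence modulo $p$ of anticyclotomic $p$-adic $L$-functions of elliptic curves}
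\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vatsal determined when the anticyclotomic $p$-adic $L$-function of an elliptic
curve is nonzero modulo $p$. We prove that, after division by the largest possible
power of $p$, its reduction is transcendental over $\F_p(T)$, and even over the
field generated by all the series $(1+T)^a$ with $a\in\Z_p$. The same holds for the
plus and minus series at a supersingular prime. We also show that the square root
of the $p$-adic $L$-function satisfies no linear differential equation with
polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, let $K$ be an imaginary
quadratic field of discriminant $-D$, and let $p\ge5$ be prime. Suppose that $N$,
$D$ and $p$ are pairwise coprime, and write
$$
N=N^+N^-,
$$
where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert.
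Throughout the paper $N^-$ is a product of an odd number of distinct primes. We
identify the Iwasawa algebra of the anticyclotomic $\Z_p$-extension of $K$ with
$\Z_p[[T]]$, and put $X=1+T$.

When $E$ is ordinary at $p$, Bertolini and Darmon \cite{BD96,BD05} attach to it a
power series $\theta_E\in\Z_p[[T]]$. If $*$ denotes the involution
$X\mapsto X^{-1}$, then
$$
L_p(E/K)=\theta_E\,\theta_E^*
$$
is the anticyclotomic $p$-adic $L$-function, which interpolates the central values
$L(E/K,\chi,1)$. When $E$ is supersingular at $p$, we assume that $p$ does not
divide the class number of $K$. Darmon and Iovita \cite{DI}, following Pollack
\cite{Po}, then define two series $\theta_E^+$ and $\theta_E^-$. The definitions
are recalled in Section \ref{sec:prelim}. For a nonzero $f\in\Z_p[[T]]$ we write
$$
\overline f=p^{-\mu}f \bmod p\ \in\ \F_p[[T]],
$$
where $p^\mu$ is the largest power of $p$ dividing $f$.

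Vatsal \cite{Va02,Va03} proved that $\theta_E\ne0$ and computed its $\mu$-invariant.
Pollack and Weston \cite{PW} treated $\theta_E^\pm$, and Chida and Hsieh \cite{CH}
treated forms of higher weight. These are analogues of the Ferrero--Washington
theorem \cite{FW} for Dirichlet characters. They leave open what kind of power
series the reduction is. For Dirichlet characters this question has been studied
by means of Sinnott's method \cite{Si}. Let
$$
\Omega=\F_p(X^a : a\in\Z_p)\subset\F_p((T))
$$
be the field of \emph{pseudo-rational} functions. It contains $\F_p(T)$, and unlike
$\F_p(T)$ it does not depend on the choice of a generator of the Galois group.

\begin{theorem}[Angl\`es \cite{An}]
The reduction of the Iwasawa power series of a nontrivial even Dirichlet character
of the first kind is not a pseudo-rational function over $\overline\F_p$.
\end{theorem}

Angl\`es and Ranieri \cite{AR} extended this to a linear independence theorem. Sun
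\cite{Su} took up the problem of transcendence, and deduced the transcendence of
the Iwasawa power series from Borel's conjecture that irrational algebraic $p$-adic
integers are normal. For the series $\theta_E$ and $\theta_E^\pm$ we know of no
earlier result that excludes even a rational reduction. We solve the transcendence
problem for them unconditionally.

\begin{theorem}\label{thm:main}
Let $\theta$ be $\theta_E$ if $E$ is ordinary at $p$, and either of $\theta_E^\pm$
if $E$ is supersingular at $p$. Then $\overline\theta$ is transcendental over
$\Omega$. In particular it is transcendental over $\F_p(T)$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] There is no hypothesis on $E[p]$, and $p$ may be split or inert in $K$.
In the ordinary case $p$ may divide the class number.
\item[(ii)] The functional equation \cite{BD96} has the form
$\theta_E^*=\pm X^a\theta_E$ with $a\in\Z_p$. Hence $\overline{L_p(E/K)}$ is also
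transcendental over $\Omega$.
\item[(iii)] By Christol's theorem \cite{Ch}, the sequence of coefficients of
$\overline\theta$ is not $p$-automatic. In particular it is not eventually periodic.
\end{enumerate}
\end{remark}

\begin{example}
Take $E=X_0(11)$ and $K=\Q(i)$, so that $N^-=11$. The theorem applies to every
prime $p\ge5$ other than $11$. This includes the ordinary prime $5$, where $E$ has
a rational point of order $p$, and the supersingular prime $19$.
\end{example}

The method also gives a result in characteristic zero.

\begin{cor}\label{cor:ode}
Let $\theta$ be as in Theorem \ref{thm:main}. Then $\theta$ satisfies no nontrivial
linear differential equation whose coefficients lie in
$\mathbb C_p[X^a:a\in\Z_p]$. In particular $\theta$ is not $D$-finite.
\end{cor}

Luo and Ramakrishnan \cite{LR} showed that a newform is determined by its twisted
central values. The next corollary is a statement of this kind modulo $p$.

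\begin{cor}\label{cor:det}
Let $E_1$ and $E_2$ be ordinary at $p$ and have the same $N^-$. If
$\overline\theta_{E_1}/\overline\theta_{E_2}\in\Omega$, then the Galois modules
$E_1[p]$ and $E_2[p]$ have isomorphic semisimplifications.
\end{cor}

All of these results come from a theorem about dissections. Let $Q=p^s$ with
$s\ge0$. Every $f\in\F_p((T))$ has a unique \emph{$Q$-dissection}
\begin{equation}\label{eq:diss}
f=\sum_{i=0}^{Q-1}[f]_i,\qquad [f]_i\in X^i\,\F_p((T^Q)).
\end{equation}

\begin{theorem}\label{thm:diss}
Let $E_1,\dots,E_r$ be curves as above with the same $N^-$, and suppose that the
semisimplifications of the $E_j[p]$ are pairwise nonisomorphic. Suppose either that
all the curves are ordinary at $p$ and $\theta_j=\theta_{E_j}$, or that all are
supersingular and $\theta_j=\theta_{E_j}^{\epsilon}$ for one fixed sign $\epsilon$.
Then for every $Q=p^s$ the $rQ$ series
$$
[\overline\theta_j]_i\qquad(1\le j\le r,\quad 0\le i<Q)
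$$
are linearly independent over $\Omega$.
\end{theorem}

The deep input is the theorem of Cornut and Vatsal \cite{CV} on the distribution of
CM points, which rests on Ratner's theorems. As in \cite{Co,Va03}, we separate
Galois elements into classes modulo those that come from ideles prime to $p$. For
the $\mu$-invariant one needs to do this only on the torsion subgroup of the Galois
group, where just the primes dividing $D$ intervene. We need it for arbitrary finite
sets of Galois elements, so all powers of all split primes intervene as well. They
are handled in Proposition \ref{prop:ihara}.

\section{Preliminary results}\label{sec:prelim}

\subsection*{Dissections}
The field $\F_p((T^Q))$ consists of the $Q$-th powers in $\F_p((T))$ and contains
$X^Q$. Hence \eqref{eq:diss} is a grading by $\Z/Q\Z$, and we read the index $i$
modulo $Q$. The maps $f\mapsto[f]_i$ are linear over $\F_p((T^Q))$, and
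\begin{equation}\label{eq:prod}
[fg]_i=\sum_{k \bmod Q}[f]_{i-k}[g]_k .
\end{equation}
For $a\in\Z_p$, the series $[X^a]_i$ equals $X^a$ if $a\equiv i\pmod Q$ and is zero
otherwise. Part (iii) of the following lemma is a form of one direction of
Christol's theorem, with $\Omega$ in place of $\F_p(T)$.

\begin{lemma}\label{lem:diss}
Let $f\in\F_p((T))$ and $A\in\Omega$.
\begin{enumerate}
\item[(i)] For each $i$ we have $[A]_i=X^iC^Q$ with $C\in\Omega$.
\item[(ii)] If $A\ne0$, the series $[Af]_i$ and the series $[f]_i$ span the same
$\Omega$-vector space.
\item[(iii)] If $f$ is algebraic over $\Omega$, then every $[f]_i$ lies in
$\Omega(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for $A=X^a$, and hence for linear combinations of such series.
For a quotient of two linear combinations we write $A_1/A_2=A_1A_2^{Q-1}/A_2^Q$.
Part (ii) follows from (i) and \eqref{eq:prod}, applied to $A$ and to $A^{-1}$.

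For (iii), let $v_1,\dots,v_d$ be a basis of $\Omega(f)$ over $\Omega$. Suppose that
$\sum_kA_kv_k^Q=0$ with $A_k\in\Omega$, and write $[A_k]_i=X^iC_{ik}^Q$. Taking the
$i$-th component gives $(\sum_kC_{ik}v_k)^Q=0$. So all the $C_{ik}$ vanish, and
therefore so do the $A_k$. Thus $v_1^Q,\dots,v_d^Q$ is also a basis. Writing
$f=\sum_kA_kv_k^Q$ in this basis, we obtain
$[f]_i=\sum_k[A_k]_iv_k^Q\in\Omega(f)$.
\end{proof}

\subsection*{The series $\theta$}
A hat denotes the tensor product with $\widehat\Z$. Let $B$ be the definite
quaternion algebra of discriminant $N^-$. Fix an embedding $K\subset B$ and a
maximal order $R$ containing $\cO_K=\Z[\vartheta]$. For each prime $\ell\nmid N^-$
we identify $R_\ell$ with $M_2(\Z_\ell)$. We do this so that $K_\ell$ is the
diagonal subalgebra when $\ell\ne p$ splits in $K$, and so that at $p$
$$
\vartheta=\begin{pmatrix}0&1\\-\vartheta\bar\vartheta&\vartheta+\bar\vartheta\end{pmatrix}.
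$$
For $M$ prime to $N^-$, let $U(M)\subset\widehat R^\times$ be the subgroup of
elements that are upper triangular modulo $M$.

The group $\widehat B^\times$ acts on functions on
$B^\times\backslash\widehat B^\times$ by $(g\Psi)(x)=\Psi(xg)$. Since
$\widehat\Q^\times=\Q^\times\widehat\Z^\times$, the centre acts trivially on all the
functions below. For $\ell\nmid N^-$ we define the operators
$$
\sU_\ell=\sum_{b=0}^{\ell-1}\begin{pmatrix}\ell&b\\0&1\end{pmatrix},\qquad
\sV_\ell=\begin{pmatrix}1&0\\0&\ell\end{pmatrix},
$$
where the matrices lie in $B_\ell^\times$. By modularity and the Jacquet--Langlands
correspondence there is a function
$\phi:B^\times\backslash\widehat B^\times/U(N^+)\to\Z$, nonzero modulo $p$, with
\begin{equation}\label{eq:hecke}
(\sU_\ell+e_\ell\sV_\ell)\phi=a_\ell\phi\qquad(\ell\nmid N^-).
\end{equation}
Here $a_\ell=a_\ell(E)$, and $e_\ell$ is $0$ if $\ell\mid N^+$ and $1$ otherwise.

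For $n\ge0$ let $g_n=\mat{p^n}001\in B_p^\times$ and $\cO_n=\Z+p^n\cO_K$. Then
\begin{equation}\label{eq:cond}
K_p\cap g_nR_pg_n^{-1}=\cO_n\otimes\Z_p .
\end{equation}
Hence, for $\sigma\in\widehat K^\times$, the value $\phi(\sigma g_n)$ depends only on
the class of $\sigma$ in the ring class group
$G_n=\widehat K^\times/K^\times\widehat\cO_n^\times$. The group
$G=\varprojlim G_n$ is a quotient of $\widehat K^\times$, and
$$
G=\Delta\times\gamma^{\Z_p},
$$
where $\Delta$ is finite and $\gamma$ corresponds to $X$. Let $p^{m}$, with
$m=m(n)$, be the order of the quotient of $G_n$ by the image of $\Delta$. Then
$m\to\infty$ as $n\to\infty$. From now on $n\ge1$ is large enough that $\Delta$
embeds in $G_n$. If $\Psi(\sigma g_n)$ depends only on $\sigma\in G_n$, we put
\begin{equation}\label{eq:Theta}
\Theta_n(\Psi)=\sum_{a\bmod p^m}\ \sum_{\delta\in\Delta}
\Psi(\delta\gamma^ag_n)\,X^a \pmod{X^{p^m}-1}.
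\end{equation}

Suppose that $E$ is ordinary at $p$. Let $\alpha\in\Z_p^\times$ be the unit root of
$x^2-a_px+p$, and let $\phi_\alpha=\phi-\alpha^{-1}\sV_p\phi$. The series
$\theta_E$ of \cite{BD96,BD05} is defined by
\begin{equation}\label{eq:ord}
\theta_E\equiv\alpha^{-n}\Theta_n(\phi_\alpha)\pmod{X^{p^m}-1}.
\end{equation}
Suppose that $E$ is supersingular at $p$, so that $a_p=0$ and $m=n-1$. The series
$\theta_E^\pm$ of \cite{DI} (see also \cite{PW}) satisfy
\begin{equation}\label{eq:ss}
\theta_E^{\epsilon}\prod_{\substack{1\le k\le n-2\\ k\equiv n\ (2)}}
\frac{X^{p^k}-1}{X^{p^{k-1}}-1}\equiv\pm\,\Theta_n(\phi)\pmod{X^{p^m}-1},
\end{equation}
where $\epsilon$ is determined by the parity of $n$. Other normalizations multiply
these series by a nonzero constant and a power $X^a$, or change the generator
$\gamma$. This does not affect our results.

In the supersingular case we put $\nu=0$ and $\Phi=\phi\bmod p$. In the ordinary
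case $\phi_\alpha\neq0$. Otherwise multiplication by $\alpha$ would permute the
finitely many values of $\phi$, and $\alpha$ would be a root of unity, whereas it
has complex absolute value $\sqrt p$. We let $p^\nu$ be the largest power of $p$
dividing $\phi_\alpha$, and put $\Phi=p^{-\nu}\phi_\alpha\bmod p$. In both cases
$\Phi$ is a nonzero $\F_p$-valued function fixed by $U(pN^+)$, and it satisfies
\eqref{eq:hecke} for $\ell\nmid pN^-$.

\begin{lemma}\label{lem:nonconst}
The function $\Phi$ is not constant.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is the constant $c\ne0$. In the supersingular case
\eqref{eq:hecke} at $p$ gives $(p+1)c=0$, which is false in $\F_p$. In the ordinary
case $\sU_p\sV_p\phi=p\phi$, so \eqref{eq:hecke} gives
$\sU_p\phi_\alpha=\alpha\phi_\alpha$. Hence $\alpha c=pc=0$, which is again false.
\end{proof}

\subsection*{Distribution of CM points}
We call a compact open subgroup $H\subset\widehat R^\times$ \emph{full} if its
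reduced norm is $\nrd H=\widehat\Z^\times$.

\begin{theorem}[Cornut and Vatsal {\cite[Theorem 2.9 and Corollary 2.10]{CV}}]
\label{thm:CV}
Let $H$ be full, and let $\cG$ be an open subgroup of $\widehat K^\times$ containing
$K^\times$. Let $\tau_1,\dots,\tau_h\in\widehat K^\times$ be such that, for
$u\ne v$, the $p$-component of $\tau_u/\tau_v$ does not lie in
$K^\times\Q_p^\times$. Then for all large $n$ the map
$$
\cG\longrightarrow(B^\times\backslash\widehat B^\times/H)^h,\qquad
\sigma\longmapsto(\sigma\tau_1g_n,\dots,\sigma\tau_hg_n)
$$
is surjective.
\end{theorem}

The statement in \cite{CV} concerns all but finitely many points of the image of a
$B_p^\times$-orbit in $K^\times\backslash\widehat B^\times/H$. It says that the
image of $\cG$ is a union of fibres of the reduced norm map to
$(\Q_{>0}\backslash\widehat\Q^\times/\nrd H)^h$. This last set is a single point
because $H$ is full, and the $g_n$ are distinct points of one orbit by
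\eqref{eq:cond}.

\subsection*{Translates by ideles prime to $p$}
Let
$$
\cT=\bigoplus_{\ell\ne p}\cT_\ell,\qquad
\cT_\ell=K_\ell^\times/\Q_\ell^\times\cO_{K,\ell}^\times .
$$
The group $\cT_\ell$ is trivial if $\ell$ is inert. It has order two if
$\ell\mid D$, and is then generated by a uniformizer of $K_\ell$. If $\ell$ splits,
it is infinite cyclic and generated by $\sV_\ell$. There is a natural homomorphism
$\cT\to G$.

Let $E_1,\dots,E_r$ be as in Theorem \ref{thm:diss}, with associated functions
$\Phi_1,\dots,\Phi_r$. These are fixed by $U=U(pN_1^+\cdots N_r^+)$, which contains
$\cO_{K,\ell}^\times$ for every $\ell\ne p$. Hence $P\Phi_j$ is well defined for $P$
in the group ring $\F_p[\cT]$. Put
$$
\mathcal M=\sum_{j=1}^r\F_p[\cT]\,\Phi_j .
$$

\begin{lemma}\label{lem:sa}
Any finite subset of $\mathcal M$ is fixed by a full subgroup. If
$\Psi\in\mathcal M$ is fixed by $\SL_2(\Q_\ell)$ for some $\ell\nmid N^-$, then
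$\Psi$ is constant.
\end{lemma}

\begin{proof}
A finite subset is fixed by $H=\bigcap_ttUt^{-1}$, where $t$ runs over a finite
subset of $\cT$ containing $1$. This group is a product of local groups $H_\ell$. If
$\ell\nmid pD$, then $H_\ell$ contains $\cO_{K,\ell}^\times$, whose norm is
$\Z_\ell^\times$. The group $H_p$ is an Iwahori subgroup. If $\ell\mid D$ and
$\varpi$ is a uniformizer of $K_\ell$, then $H_\ell$ contains
$\GL_2(\Z_\ell)\cap\varpi\GL_2(\Z_\ell)\varpi^{-1}$. This is again an Iwahori
subgroup, since $\varpi$ is an integral matrix whose determinant has valuation one.
Iwahori subgroups have norm $\Z_\ell^\times$, so $H$ is full.

We have $\nrd B^\times=\Q_{>0}$, and so strong approximation gives
$\widehat B^\times=B^\times\,\SL_2(\Q_\ell)\,H$ for every full $H$. The second
assertion follows.
\end{proof}

This use of strong approximation is the usual proof of Ihara's lemma for definite
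quaternion algebras; see \cite{DT}. The ramified case in the next proof is
essentially the argument used for the genus subgroup in \cite{Va03,CH}.

\begin{prop}\label{prop:ihara}
Let $P_1,\dots,P_r\in\F_p[\cT]$. If $\sum_jP_j\Phi_j$ is constant, then
$P_1=\dots=P_r=0$.
\end{prop}

\begin{proof}
Fix $j$. For each $k\ne j$, the theorems of Chebotarev and Brauer--Nesbitt give
infinitely many primes $\ell$ with $a_\ell(E_k)\not\equiv a_\ell(E_j)\pmod p$.
Choose one, $\ell_k$, which does not divide $pN_1\cdots N_r$ and does not occur in
$P_1,\dots,P_r$. The operator
$$
\prod_{k\ne j}\bigl(\sU_{\ell_k}+\sV_{\ell_k}-a_{\ell_k}(E_k)\bigr)
$$
commutes with $P_1,\dots,P_r$ and sends constants to constants. It kills $\Phi_k$
for $k\neq j$ and multiplies $\Phi_j$ by a nonzero scalar. So $P_j\Phi_j$ is
constant.

We drop the index $j$ and show that $P\Phi$ is not constant when $P\ne0$. We use
induction on the number of primes occurring in $P$. If there are none, this is Lemma
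\ref{lem:nonconst}. Otherwise let $\ell$ be one of them, let $t$ be the generator of
$\cT_\ell$ described above, and suppose that $P\Phi$ is constant.

\emph{Case I: $\ell\mid D$.} Write $P=C_0+tC_1$, where $\ell$ does not occur in $C_0$
or $C_1$. Then $C_0\Phi$ is fixed by $\SL_2(\Z_\ell)$. It differs from $-tC_1\Phi$ by
a constant, so it is also fixed by $t\SL_2(\Z_\ell)t^{-1}$. These two groups are the
stabilizers of adjacent vertices of the tree of $\SL_2(\Q_\ell)$, and so they
generate $\SL_2(\Q_\ell)$ \cite[Chapter II, \S1.4]{Se}. By Lemma \ref{lem:sa},
$C_0\Phi$ is constant, and hence so is $C_1\Phi$. The induction hypothesis gives
$C_0=C_1=0$, a contradiction.

\emph{Case II: $\ell$ splits.} After multiplying by a power of $t=\sV_\ell$ we may
write
$$
P=\sum_{i\ge0}t^iC_i,\qquad C_0\ne0,
$$
where $\ell$ does not occur in the $C_i$. Let $u(x)=\mat1x01\in B_\ell^\times$, so
that $tu(x)t^{-1}=u(x/\ell)$, and consider the operator
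$$
\mathsf D=1-\ell^{-1}\sum_{b=0}^{\ell-1}u(b/\ell)=1-\ell^{-1}t\,\sU_\ell .
$$
It commutes with the $C_i$ and kills constants. For $i\ge1$ it kills $t^i\Phi$,
because this function is fixed by $u(\ell^{-1}\Z_\ell)$. Applying $\mathsf D$ to
$P\Phi$ therefore gives $\mathsf D\Psi=0$, where $\Psi=C_0\Phi$. By
\eqref{eq:hecke} this says that
\begin{equation}\label{eq:self}
\Psi=\ell^{-1}(a_\ell t-e_\ell t^2)\Psi .
\end{equation}
Now $\Psi$ is fixed by $u(\Z_\ell)$. If it is fixed by $u(\ell^{-i}\Z_\ell)$, then
the right side of \eqref{eq:self} is fixed by $u(\ell^{-i-1}\Z_\ell)$. Hence $\Psi$
is fixed by all of $u(\Q_\ell)$. It is also fixed by $\mat10y1$ for some $y\ne0$,
and so by
$$
u(-1/y)\begin{pmatrix}1&0\\y&1\end{pmatrix}u(-1/y)
=\begin{pmatrix}0&-1/y\\y&0\end{pmatrix}.
$$
This matrix conjugates the upper unipotent subgroup to the lower one. Thus $\Psi$ is
fixed by $\SL_2(\Q_\ell)$, and it is constant by Lemma \ref{lem:sa}. This
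contradicts the induction hypothesis.
\end{proof}

\section{Proof of Theorem \ref{thm:diss}}\label{sec:proofdiss}

Fix $Q=p^s$, and let $\eta_j\in\F_p[[T]]$ be the reduction of $p^{-\nu_j}\theta_j$,
where $\nu_j$ is the integer $\nu$ attached to $E_j$. We shall prove that the series
$[\eta_j]_i$ are linearly independent over $\Omega$. It follows in particular that
$\eta_j\neq0$, so that $\eta_j=\overline\theta_j$.

We first put the ordinary and supersingular cases into a common form. In the
supersingular case we consider only those $n$ whose parity corresponds to
$\epsilon$. Reducing \eqref{eq:ord} or \eqref{eq:ss} modulo $p$, after division by
$p^{\nu_j}$, we obtain
$$
c_{j,n}T^{w_n}\eta_j\equiv\Theta_n(\Phi_j)\pmod{T^{p^m}},\qquad
c_{j,n}\in\F_p^\times .
$$
Here $w_n=0$ in the ordinary case. In the supersingular case $w_n$ is the degree of
the product in \eqref{eq:ss}, so that $w_{n+2}-w_n=p^n-p^{n-1}$. In both cases $w_n$
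is nondecreasing, independent of $j$, and eventually constant modulo $Q$. We may
therefore choose an infinite set $\mathcal N$ of integers $n$ on which $m\ge s$ and
on which $c_{j,n}=c_j$ and $w_n\bmod Q$ do not depend on $n$. Let $w$ be the least
value of $w_n$ on $\mathcal N$, and put $f_j=c_jT^w\eta_j$. Then
\begin{equation}\label{eq:common}
T^{w_n-w}f_j\equiv\Theta_n(\Phi_j)\pmod{T^{p^m}},\qquad Q\mid w_n-w,
\end{equation}
for $n\in\mathcal N$. By Lemma \ref{lem:diss}(ii), the $rQ$ series $[f_j]_i$ span the
same $\Omega$-vector space as the $rQ$ series $[\eta_j]_i$. So it suffices to show
that the $[f_j]_i$ are linearly independent.

Suppose that they are not. Clearing denominators gives a relation
\begin{equation}\label{eq:rel}
\sum_{j=1}^r\ \sum_{i\bmod Q}\ \sum_{b\in S}c(j,i,b)\,X^b[f_j]_i=0,
\end{equation}
where $S$ is a finite subset of $\Z_p$, the coefficients $c(j,i,b)$ lie in $\F_p$,
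and some $c(j_0,i_0,b_0)$ is nonzero. Let $n\in\mathcal N$. Both $T^{w_n-w}$ and
$T^{p^m}$ are powers of $T^Q$, and the maps $f\mapsto[f]_i$ preserve $\F_p[[T]]$.
Multiplying \eqref{eq:rel} by $T^{w_n-w}$ and using \eqref{eq:common}, we find that
$$
\sum_{j,i,b}c(j,i,b)\,X^b\,[\Theta_n(\Phi_j)]_i\equiv0\pmod{X^{p^m}-1}.
$$
By \eqref{eq:Theta}, the coefficient of $X^a$ in this congruence is
\begin{equation}\label{eq:coef}
\sum_{j=1}^r\sum_{b\in S}c(j,a-b,b)\sum_{\delta\in\Delta}
\Phi_j(\delta\gamma^{a-b}g_n)=0\qquad(a\in\Z_p).
\end{equation}
We restrict $a$ to the class of $a_0=i_0+b_0$ modulo $Q$. On this class the
coefficients $c(j,a-b,b)$ do not depend on $a$, and they are not all zero. The
elements $\delta\gamma^{a_0-b}$, for $\delta\in\Delta$ and $b\in S$, are distinct.
They form a finite subset $\Sigma$ of $G$. Let $\cG\subset\widehat K^\times$ be the
inverse image of the open subgroup $\gamma^{Q\Z_p}$ of $G$. Then \eqref{eq:coef}
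becomes
\begin{equation}\label{eq:local}
\sum_{j=1}^r\sum_{\tau\in\Sigma}d(j,\tau)\,\Phi_j(\sigma\tau g_n)=0
\qquad(\sigma\in\cG,\ n\in\mathcal N),
\end{equation}
where the $d(j,\tau)\in\F_p$ are independent of $\sigma$ and $n$ and are not all
zero.

Next we divide $\Sigma$ into classes modulo the image of $\cT$ in $G$. Let
$\tau_1,\dots,\tau_h\in\widehat K^\times$ represent these classes. If the
$p$-component of $\tau_u/\tau_v$ lies in $K^\times\Q_p^\times$, then $\tau_u/\tau_v$
is the product of an element of $K^\times\widehat\Q^\times$ and an idele with trivial
$p$-component. Its class in $G$ then comes from $\cT$, and so $u=v$. Thus
$\tau_1,\dots,\tau_h$ satisfy the hypothesis of Theorem \ref{thm:CV}.

For each $\tau$ in the class $\Sigma_u$ of $\tau_u$, choose $t_\tau\in\cT$ with
$\tau=\tau_ut_\tau$ in $G$. Put
$$
P_{j,u}=\sum_{\tau\in\Sigma_u}d(j,\tau)\,t_\tau\in\F_p[\cT],\qquad
\Psi_u=\sum_{j=1}^rP_{j,u}\Phi_j\in\mathcal M .
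$$
Distinct elements of $\Sigma_u$ give distinct $t_\tau$, so some $P_{j,u}$ is nonzero.
An idele with trivial $p$-component commutes with $g_n$. Therefore \eqref{eq:local}
can be written as
$$
\sum_{u=1}^h\Psi_u(\sigma\tau_ug_n)=0\qquad(\sigma\in\cG,\ n\in\mathcal N).
$$
By Lemma \ref{lem:sa} the functions $\Psi_1,\dots,\Psi_h$ are fixed by a full
subgroup $H$. None of $H$, $\cG$, $\tau_u$ and $\Psi_u$ depends on $n$. Applying
Theorem \ref{thm:CV} with a large $n\in\mathcal N$, we conclude that
$$
\Psi_1(x_1)+\dots+\Psi_h(x_h)=0
$$
for all $x_1,\dots,x_h\in\widehat B^\times$. Hence every $\Psi_u$ is constant.
Proposition \ref{prop:ihara} now shows that every $P_{j,u}$ is zero. This
contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main} and Corollaries \ref{cor:ode} and
\ref{cor:det}}\label{sec:proofmain}

Suppose that $\overline\theta$ is algebraic over $\Omega$, of degree $d$, and choose
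$Q=p^s>d$. By Lemma \ref{lem:diss}(iii), the $Q$ series $[\overline\theta]_i$ lie in
the $d$-dimensional space $\Omega(\overline\theta)$. By Theorem \ref{thm:diss} with
$r=1$, they are linearly independent. This is impossible, and Theorem
\ref{thm:main} follows.

We turn to Corollary \ref{cor:ode}. Dividing by a power of $p$, we may assume that
$\theta$ reduces to $\overline\theta$. Suppose that $\theta$ satisfies a nontrivial
equation of order at most $d$. An inhomogeneous equation gives a homogeneous one
after one differentiation, so we may take it to be homogeneous. Only finitely many
scalars from $\mathbb C_p$ occur in it. Expanding these in a $\Q_p$-basis of their
span and clearing denominators, we obtain a nontrivial equation with coefficients in
$$
\mathcal A=\Z_p[X^a:a\in\Z_p].
$$
This ring is stable under $d/dT$. Hence the derivatives of $\theta$ span a space of
dimension at most $d$ over its field of fractions.

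The operators
$$
\partial_k=\frac{X^k}{k!}\Bigl(\frac{d}{dT}\Bigr)^k
$$
preserve $\Z_p[[T]]$. For $Q=p^s>d$ there is therefore a relation
\begin{equation}\label{eq:ode}
\sum_{k=0}^{Q-1}A_k\,\partial_k\theta=0
\end{equation}
with $A_k\in\mathcal A$ not all zero. The series $X^a$ are linearly independent
modulo $p$, since finitely many distinct exponents remain distinct modulo a large
$p^m$, and $1,X,\dots,X^{p^m-1}$ is a basis of $\F_p[T]/(T^{p^m})$. After dividing
\eqref{eq:ode} by a power of $p$, we may thus assume that some $A_k$ is nonzero
modulo $p$.

In characteristic $p$ the operators $\partial_k$ with $k<Q$ are linear over
$\F_p[[T^Q]]$, because $(T+Z)^Q\equiv T^Q\pmod{Z^Q}$. Also
$\partial_kX^i=\binom ikX^i$. Hence
$$
\partial_k\overline\theta=\sum_{i=0}^{Q-1}\binom ik[\overline\theta]_i .
$$
The matrix $\bigl(\binom ik\bigr)_{0\le i,k<Q}$ is triangular with ones on the
diagonal. So the reduction of \eqref{eq:ode} is a nontrivial linear relation over
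$\Omega$ among the $[\overline\theta]_i$, contrary to Theorem \ref{thm:diss}. This
proves Corollary \ref{cor:ode}.

Finally, Corollary \ref{cor:det} is the case $r=2$, $Q=1$ of Theorem
\ref{thm:diss}. \qed

\section{Conclusion}\label{sec:end}

The following questions are not answered by our method.

\begin{enumerate}
\item[(i)] Does Theorem \ref{thm:main} hold for the cyclotomic $p$-adic $L$-function
of Mazur and Swinnerton-Dyer? The argument above would need a substitute for Theorem
\ref{thm:CV} for modular symbols modulo $p$.
\item[(ii)] Are the series in Theorem \ref{thm:diss} algebraically independent over
$\Omega$? A linear relation involves a bounded number of CM points at a time,
whereas a product of two series involves a whole Galois orbit.
\item[(iii)] In the supersingular case, is
$\overline{\theta_E^+}/\overline{\theta_E^-}$ transcendental over $\Omega$? The
exponents $w_n$ for the two signs differ by an unbounded amount, so the proof in
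Section \ref{sec:proofdiss} cannot compare them.
\end{enumerate}

\end{document}
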